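\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\SP}{\mathrm{SP}}

\begin{document}
\title[Geodesic rewriting systems and finite dimension]
{Groups presented by finite geodesic complete rewriting systems
are finite dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group presented by a finite complete rewriting system
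in which no rule increases length. We prove that $G$ has finite
rational cohomological dimension, a bound on the orders of its finite
subgroups, and a finite dimensional classifying space for proper
actions. If $G$ is torsion-free, then it is of type $\mathrm{FP}$.
The same conclusions hold whenever rewriting a word of length $n$
produces only words of length $o(n \log n)$.
\end{abstract}

\maketitle

\section{\bf Introduction}

A group with a finite complete rewriting system is of type
$\mathrm{FP}_\infty$, by a theorem of Anick, Groves and Squier
\cite{Ani, Grv, Squ, Br2}. The resolution given by this theorem
often has infinite length. Moreover, the property
$\mathrm{FP}_\infty$ does not bound the dimension, as Thompson's
group $F$ shows \cite{BG}. Kropholler \cite{Kro} and
Kropholler-Mislin \cite{KM} obtained finite dimensionality for
$\mathrm{FP}_\infty$ groups in the hierarchy $\mathbf H\mathfrak F$,
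which is defined through actions on finite dimensional contractible
complexes. A rewriting system does not come with such an action.
In this paper, we bound the dimension using the rewriting system
alone.

We first fix some notation, and refer to Subsect.~\ref{subsect_rw}
for the definitions. Let $(A, \mathcal R)$ be a finite complete
rewriting system, with $A \ne \emptyset$, which presents a group $G$.
Let $s(n)$ be the greatest length of a word that can be reached by
rewriting a word of length at most $n$. We call the system
{\it geodesic} if no rule increases length, that is, if $s(n) = n$.
Every system compatible with a shortlex order is geodesic.
We write $\cd_k G$ for the cohomological dimension of $G$ over a
ring $k$, and $\underline{E}G$ for the classifying space for proper
actions.

\begin{question} \label{question}
Suppose that $G$ has a finite geodesic complete rewriting system.
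Is $\cd_\Q G$ finite? Do the finite subgroups of $G$ have bounded
order? Is $\cd_\Z G$ finite when $G$ is torsion-free?
\end{question}

These are the counterparts, for rewriting systems, of questions about
automatic groups which to our knowledge are open. All three have a
positive answer, under a weaker hypothesis.

\begin{theorem} \label{thm}
Let $G$ be a group presented by a finite complete rewriting system
such that
\begin{equation} \label{hyp}
\liminf_{n \to \infty} \frac{s(n)}{n \log n} = 0.
\end{equation}
Then $\cd_\Q G < \infty$, the orders of the finite subgroups of $G$
are bounded, and $\underline{E}G$ has a finite dimensional model.
If $G$ is torsion-free, then $\cd_\Z G < \infty$ and $G$ is of type
$\mathrm{FP}$.
\end{theorem}
\begin{proof}
Let $L \ge 1$ be an integer bounding the lengths of the left-hand
sides of the rules, and put $D = 2|A|+1$. By (\ref{hyp}), we can
choose a large $n$ so that $m = \lfloor n/L \rfloor$ is positive and
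satisfies
\begin{equation} \label{crit}
48 \, s(Lm) \log D \le m \log m.
\end{equation}
The theorem now follows from Proposition~\ref{prop_rat} and
Proposition~\ref{prop_int}.
\end{proof}

\begin{corollary} \label{cor1}
The conclusions of Theorem~\ref{thm} hold if the letters can be given
positive weights so that no rule increases the total weight.
In particular, they hold for every group on which the shortlex
Knuth-Bendix procedure terminates for some finite presentation.
\end{corollary}

\begin{corollary} \label{cor2}
Suppose that $G$ contains $\Z^k$ for every $k$, or finite subgroups
of arbitrarily large order. Then for every finite complete rewriting
system for $G$ there is $c > 0$ such that $s(n) \ge c \, n \log n$
for all large $n$. In particular, none of the groups $F$,
$\Z \wr \Z$ and $(\Z/2) \wr \Z$ embeds in a group with a finite
geodesic complete rewriting system.
\end{corollary}

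The rational bound is explicit. Proposition~\ref{prop_rat} gives
$\cd_\Q G < m$ for every $m \ge 1$ satisfying (\ref{crit}). For a
geodesic system we may take $m = D^{48L}$, so that
\[
\cd_\Q G < (2|A|+1)^{48 L}.
\]

The proof composes two chain maps of the bar resolution. The first,
built in Sect.~\ref{sect_short}, exists for every finitely generated
group. It has rational coefficients and annihilates all $m$-simplices
whose length is small compared with $m \log m$. The second, built in
Sect.~\ref{sect_rw}, comes from Brown's collapsing scheme \cite{Br2}.
It sends every $m$-simplex to a combination of simplices of length at
most $s(Lm)$. So the composite vanishes in degree $m$. Clearing
denominators produces an integer $N$, which is divisible by the order
of every finite subgroup; this step is a form of Kropholler's argument
in \cite{Kro}. In Sect.~\ref{sect_int} we remove the factor $N$ by
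passing to an $N$-th symmetric power, using simplicial methods as in
Dold-Puppe \cite{DP}.

The principle behind Sect.~\ref{sect_short}, that cycles of very small
volume are rationally inessential, is not new. It goes back to
Gromov's smoothing technique \cite{Gro}, and versions using invariant
random constructions are due to Braun-Sauer \cite{BS} and Alpert
\cite{Alp}. As we recall it, the proof of the Bass trace conjecture in
\cite{OA} also rests on the vanishing of sparse cycles in high degree,
and we claim no priority for that idea. We give an independent proof
of the chain-level statement that we need. It combines randomly
shifted distance functions, as in Miller-Peng-Xu \cite{MPX}, with the
local lemma of Moser-Tardos \cite{MT}.

We do not settle the corresponding questions for arbitrary automatic
groups, since an automatic structure need not give a finite set of
rules. Our method also says nothing about systems violating
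(\ref{hyp}), and we do not know whether $n \log n$ is the true
threshold.

\section{\bf Short simplices} \label{sect_short}

\subsection{\bf The bar resolution and the local lemma}
\label{subsect_bar}

Let $G$ be a finitely generated group with a left-invariant word
metric $d$. Fix an integer $D \ge 2$ such that, for every integer
$r \ge 0$, the balls of radius $r$ have at most $D^r$ elements.

Let $EG$ be the simplicial set whose $k$-simplices are the tuples
$(g_0, \ldots, g_k)$ of elements of $G$, and let $B_*$ be its
normalized chain complex. This is a free $\Z G$-resolution of $\Z$.
The group $B_k$ has a basis consisting of the tuples
$\sigma = (g_0, \ldots, g_k)$ with $g_{i-1} \ne g_i$ for all $i$,
and degenerate tuples are read as zero. Until Sect.~\ref{sect_int},
a {\it simplex} of $B_*$ means one of these basis elements.
Its {\it length} is
\[
|\sigma| = \sum_{i=1}^k d(g_{i-1}, g_i).
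\]

We use the following case of \cite[Theorem~1.2]{MT}. Consider finitely
many events, each determined by a finite set of variables from an
independent family. Call two events {\it adjacent} if their sets of
variables meet. Let $\Delta \ge 2$. Suppose that every event is
adjacent to at most $\Delta - 1$ others and has probability at most
$1/(e\Delta)$. As long as some event occurs, choose one that occurs,
by any rule, and resample its variables. Then the expected number of
times that a given event is chosen is at most $1/(\Delta - 1) \le 1$.

The next lemma is a known type of consequence; see \cite{Ber} for
more general results. The group $G$ acts on $\R^G$ by
$(g\delta)_v = \delta_{g^{-1}v}$.

\begin{lemma} \label{lma_lll}
Let $(\delta_v)_{v \in G}$ be independent and identically distributed.
Let $\mathcal E \subset \R^G$ be a Borel set which depends only on the
coordinates in a non-empty finite set $U \subset G$. Suppose that
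$\Delta \ge 2$, that $gU \cap U \ne \emptyset$ for at most $\Delta$
elements $g \in G$, and that $e \Delta \, \Prob(\mathcal E) \le 1$.
Then there is a $G$-invariant Borel probability measure on $\R^G$
for which every set $g\mathcal E$ has measure zero.
\end{lemma}
\begin{proof}
Call $g$ and $h$ adjacent if $gU \cap hU \ne \emptyset$. Start from a
sample of $(\delta_v)$ and proceed in rounds. In each round, give every
$g \in G$ a fresh independent priority, uniform in $[0,1]$.
Select $g$ if $g\mathcal E$ occurs and $g$ has the highest priority
among the elements $h$ adjacent to $g$ for which $h\mathcal E$ occurs.
The sets $gU$ with $g$ selected are disjoint. Resample the variables
in all of them.

Fix $g$ and $t$. Let us run the process using only the finitely many
elements within $2t+2$ adjacency steps of $g$, with the same samples
and priorities. This does not change whether $g$ is selected in any of
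the first $t$ rounds. Once the priorities are fixed, the restricted
process is an instance of the procedure in \cite{MT}, since the events
selected in one round can be resampled one after another. Hence the
expected number of selections of $g$ in the first $t$ rounds is at
most $1$. Letting $t \to \infty$, we see that almost surely every $g$
is selected only finitely often. So every coordinate is eventually
constant, and there is a limit configuration. Its law is
$G$-invariant.

Almost surely, each $g$ has the highest priority among all elements
adjacent to it in infinitely many rounds. If the limit lay in
$g\mathcal E$, then $g\mathcal E$ would occur in all late rounds, and
$g$ would be selected infinitely often. This has probability zero.
\end{proof}

\subsection{\bf The construction} \label{subsect_constr}

The following notation is in force for the rest of this section.

\begin{notation} \label{nota}
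(i) Let $\ell \ge m \ge 1$ be integers with
\begin{equation} \label{lm}
48 \, \ell \log D \le m \log m.
\end{equation}
Note that this forces $\ell \ge m \ge D^{48}$. Put $\beta = 9 \log D$.

(ii) Let $(\delta_v)_{v \in G}$ be independent random variables with
\[
\Prob(\delta_v \le x) = \exp(-e^{-\beta x}).
\]

(iii) For a simplex $\sigma = (g_0, \ldots, g_k)$ and a point
$t = (t_0, \ldots, t_k)$ of the standard geometric $k$-simplex, put
\[
f_{\sigma, t}(v) = \sum_{i=0}^k t_i \, d(g_i, v), \qquad v \in G.
\]

(iv) Let $U$ be the ball of radius $4\ell$ about $1 \in G$. For an
$m$-simplex $\sigma = (g_0, \ldots, g_m)$, let $\mathcal A_\sigma$ be
the following event: for some $t$, the minimum of
$f_{\sigma,t}(v) - \delta_v$ over $v \in g_0U$ is attained at $m+1$
or more points.
\end{notation}

\begin{lemma} \label{lma_prob}
If $\sigma$ is an $m$-simplex with $|\sigma| \le \ell$, then
\[
\Prob(\mathcal A_\sigma) \le D^{13 \ell} \, m^{-m/2}.
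\]
\end{lemma}
\begin{proof}
We use the coordinates $x_i = t_i + \cdots + t_m$ for
$1 \le i \le m$. They range over the region
$\Sigma = \{1 \ge x_1 \ge \cdots \ge x_m \ge 0\}$, which has volume
$1/m!$. In these coordinates $f_{\sigma, t}(v)$ becomes
\[
f_x(v) = d(g_0, v) + \sum_{i=1}^m x_i \, a_i(v), \qquad
a_i(v) = d(g_i, v) - d(g_{i-1}, v).
\]
For $V \subset g_0U$ with $|V| = m+1$, let $\mathcal A_V$ be the event
that there is $(x, \lambda) \in \Sigma \times \R$ with
\[
\delta_v = f_x(v) - \lambda \quad (v \in V), \qquad
\delta_u \le f_x(u) - \lambda \quad (u \in g_0U \setminus V).
\]
Then $\mathcal A_\sigma$ is the union of the events $\mathcal A_V$.

Consider the affine map
$(x, \lambda) \mapsto (f_x(v) - \lambda)_{v \in V}$ of $\R^{m+1}$.
We have $|a_i(v)| \le d(g_{i-1}, g_i)$. By Hadamard's inequality
applied to the columns, and by the inequality of arithmetic and
geometric means, its determinant has absolute value at most
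\[
J = (m+1)^{(m+1)/2} \, (\ell/m)^m.
\]
If the determinant is zero, then $\Prob(\mathcal A_V) = 0$.
Otherwise we use the map as a change of variables. Put
\[
z_u = e^{-\beta(f_x(u) - \lambda)}, \qquad
Z = \sum_{u \in g_0U} z_u.
\]
At the point $f_x(u) - \lambda$, the distribution function of
$\delta_u$ equals $e^{-z_u}$ and its density equals
$\beta z_u e^{-z_u}$. In both cases, therefore,
\[
\Prob(\mathcal A_V) \le J \int_\Sigma \int_\R
\beta^{m+1} \Big ( \prod_{v \in V} z_v \Big ) e^{-Z}
\, d\lambda \, dx.
\]
The sum of $\prod_{v \in V} z_v$ over all $V$ is at most
$Z^{m+1}/(m+1)!$. For fixed $x$ we have $dZ = \beta Z \, d\lambda$,
so $\int_\R \beta^{m+1} Z^{m+1} e^{-Z} \, d\lambda = \beta^m \, m!$.
Using $(m+1)! \ge ((m+1)/e)^{m+1}$, we get
\[
\Prob(\mathcal A_\sigma) \le \frac{J \beta^m}{(m+1)!}
\le e^{m+1} \, (m+1)^{-(m+1)/2} \, (\beta \ell/m)^m.
\]
Finally, $e^{m+1} \le D^{4\ell}$ and
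$(\beta\ell/m)^m \le e^{\beta \ell} = D^{9\ell}$.
\end{proof}

We call $\delta \in \R^G$ {\it good} if $|\delta_v| \le \ell$ for all
$v \in G$, and $\delta \notin \mathcal A_\sigma$ for all $m$-simplices
$\sigma$ with $|\sigma| \le \ell$.

\begin{lemma} \label{lma_good}
There is a $G$-invariant Borel probability measure $\mu$ on $\R^G$
which is concentrated on the good configurations.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the union of the event $|\delta_1| > \ell$ and of
the events $\mathcal A_\sigma$ with $g_0 = 1$ and $|\sigma| \le \ell$.
It depends only on the coordinates in $U$. A configuration is good
exactly when it lies in no translate of $\mathcal E$.

There are at most $2^\ell$ sequences of $m$ positive integers with sum
at most $\ell$. Each of them is the sequence
$(d(g_{i-1}, g_i))_i$ for at most $D^\ell$ simplices with $g_0 = 1$.
So at most $D^{2\ell}$ simplices enter the definition of $\mathcal E$.
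Also,
\[
\Prob(|\delta_1| > \ell) \le e^{-\beta\ell} + \exp(-e^{\beta\ell})
\le 2D^{-9\ell}.
\]
By (\ref{lm}) we have $m^{-m/2} \le D^{-24\ell}$. Hence
Lemma~\ref{lma_prob} gives $\Prob(\mathcal E) \le 3D^{-9\ell}$.
We may take $\Delta = D^{8\ell}$ in Lemma~\ref{lma_lll}, and
$e\Delta \, \Prob(\mathcal E) \le 3e D^{-\ell} \le 1$.
\end{proof}

\begin{proposition} \label{prop_short}
Let $\ell \ge m \ge 1$ satisfy (\ref{lm}). Then there is an
augmentation-preserving $\Z G$-chain map
$\Phi: B_* \to B_* \otimes \Q$ such that $\Phi(\sigma) = 0$ for every
$m$-simplex $\sigma$ with $|\sigma| \le \ell$.
\end{proposition}
\begin{proof}
Fix a good $\delta$, and let $\sigma = (g_0, \ldots, g_k)$ be a simplex
of any dimension and length. For $v \in G$, let $P_v(\sigma)$ be the
set of points $t$ of the standard $k$-simplex for which $v$ minimizes
the function $u \mapsto f_{\sigma,t}(u) - \delta_u$ on $G$. We have
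$f_{\sigma,t}(g_0) \le |\sigma|$ and
$f_{\sigma,t}(v) \ge d(g_0, v) - |\sigma|$. So the minimum exists, and
every minimizer $v$ satisfies
\begin{equation} \label{winner}
d(g_0, v) \le 2|\sigma| + 2\ell.
\end{equation}
Thus the non-empty sets $P_v(\sigma)$ form a finite cover of the
standard $k$-simplex by convex polytopes. Let $K_\delta(\sigma)$ be
the nerve of this cover, viewed as a subcomplex of the full simplicial
complex on the vertex set $G$. It is contractible by the nerve theorem.
If $\tau$ is a face of $\sigma$, then
$K_\delta(\tau) \subset K_\delta(\sigma)$.

Suppose that $k = m$ and $|\sigma| \le \ell$. Then all the minimizers
lie in $g_0U$ by (\ref{winner}). Since
$\delta \notin \mathcal A_\sigma$, we obtain
\begin{equation} \label{dimK}
\dim K_\delta(\sigma) < m.
\end{equation}

Let $O_*$ be the complex of oriented real chains of the full simplicial
complex on $G$, with the Euclidean norm for which the oriented
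simplices are orthonormal up to sign. We define a chain map
$\Phi_\delta: B_* \to O_*$ inductively, with $\Phi_\delta(\sigma)$
supported in $K_\delta(\sigma)$. If $k = 0$, let $\Phi_\delta(\sigma)$
be the average of the vertices of $K_\delta(\sigma)$. If $k \ge 1$,
then $\Phi_\delta(\partial \sigma)$ is a reduced cycle in the
contractible complex $K_\delta(\sigma)$. Let $\Phi_\delta(\sigma)$ be
the unique chain of least norm in $K_\delta(\sigma)$ with this
boundary. By (\ref{dimK}), $\Phi_\delta$ vanishes on the $m$-simplices
of length at most $\ell$. No choices were made, so
\begin{equation} \label{equiv}
\Phi_{g\delta}(g\sigma) = g \, \Phi_\delta(\sigma).
\end{equation}

For fixed $\sigma$, the chain $\Phi_\delta(\sigma)$ depends only on the
complexes $K_\delta(\tau)$, where $\tau$ runs over $\sigma$ and its
faces. By (\ref{winner}) it takes finitely many values, and it is a
Borel function of $\delta$. So we can average it with respect to the
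measure $\mu$ of Lemma~\ref{lma_good}. By (\ref{equiv}), the average is
an augmentation-preserving $\Z G$-chain map $B_* \to O_*$.
Compose it with the antisymmetrization chain map
\[
O_* \to B_* \otimes \R, \qquad
[v_0, \ldots, v_k] \mapsto \frac{1}{(k+1)!} \sum_{\pi}
\mathrm{sgn}(\pi) \, (v_{\pi(0)}, \ldots, v_{\pi(k)}).
\]
Then apply to the coefficients a $\Q$-linear map $\R \to \Q$ which
fixes $1$. The result is the required map $\Phi$.
\end{proof}

\section{\bf Rewriting systems} \label{sect_rw}

\subsection{\bf The collapsing scheme} \label{subsect_rw}

A {\it finite rewriting system} $(A, \mathcal R)$ consists of a finite
alphabet $A$ and a finite set $\mathcal R$ of rules $u \to v$, where
$u$ and $v$ are words in $A$. A rewriting step replaces a subword $u$
by $v$. A {\it descendant} of a word is obtained from it by zero or
more steps, and it is {\it proper} if at least one step is used.
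A word is {\it irreducible} if no step applies to it. The system is
{\it complete} if there is no infinite sequence of steps, and every
element of the monoid $\langle A \mid \mathcal R \rangle$ is
represented by exactly one irreducible word. In this case $s(n)$ is
finite by K\"onig's lemma. It is non-decreasing, and $s(n) \ge n$.

Assume that the system is complete and that the monoid is a group $G$.
We use the word metric defined by the letters of $A$ and their
inverses, so we may take $D = 2|A|+1$. Let $L \ge 1$ be an integer
bounding the lengths of the left-hand sides of the rules.

We recall Brown's classification of simplices \cite{Br2}. For a simplex
$\sigma = (g_0, \ldots, g_k)$, let $w_i$ be the non-empty irreducible
word representing $g_{i-1}^{-1}g_i$. The {\it word} of $\sigma$ is
$w(\sigma) = w_1 \cdots w_k$. Its length is at least $|\sigma|$.
We call $(w_1, \ldots, w_i)$ {\it tight} if $i = 0$, or if the
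following two conditions hold:
\begin{itemize}
\item $w_1$ is a letter;
\item for $1 \le j < i$, the word $w_jw_{j+1}$ is reducible and all its
proper prefixes are irreducible.
\end{itemize}
The {\it height} of $\sigma$ is the largest $i \le k$ for which
$(w_1, \ldots, w_i)$ is tight. A $k$-simplex of height $i$ is
{\it essential} if $i = k$. It is {\it collapsible} if $1 \le i < k$
and $w_iw_{i+1}$ is irreducible. Otherwise it is {\it redundant}.
This gives a decomposition of $\Z G$-modules
\[
B_k = \Ess_k \oplus \Col_k \oplus \Red_k.
\]

In a tight sequence, $w_jw_{j+1}$ ends with the left-hand side of a
rule, and this subword is not contained in $w_{j+1}$. So $w_{j+1}$ has
length less than $L$. Hence the word of an essential $k$-simplex has
length at most $Lk$, and there are finitely many $G$-orbits of such
simplices.

Let $\tau$ be a redundant $k$-simplex of height $i$. We write
$w_{i+1} = w'w''$ as follows. If $i = 0$, then $w'$ is the first letter
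of $w_1$. If $i \ge 1$, then $w_iw'$ is the shortest reducible prefix
of $w_iw_{i+1}$. In both cases $w'$ and $w''$ are non-empty and
irreducible. Let $c(\tau)$ be the $(k+1)$-simplex with the same initial
vertex as $\tau$ and with the sequence of words
\[
(w_1, \ldots, w_i, w', w'', w_{i+2}, \ldots, w_k).
\]
It is collapsible of height $i+1$, it has the same word as $\tau$, and
its $(i+1)$-th face is $\tau$. Conversely, if $\sigma$ is collapsible
of height $j$, then its $j$-th face $\tau$ is redundant of height $j-1$
and $c(\tau) = \sigma$. So $c$ is an equivariant bijection from the
redundant $k$-simplices to the collapsible $(k+1)$-simplices.

\subsection{\bf The rational dimension} \label{subsect_rat}

The next lemma is the algebraic content of Brown's argument.
We include the proof, because we need to keep track of the words.

\begin{lemma} \label{lma_split}
The boundary map is injective on $\Col_{k+1}$, and
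\[
B_k = \Ess_k \oplus \Col_k \oplus \partial \Col_{k+1}.
\]
\end{lemma}
\begin{proof}
Let $\tau$ and $\tau'$ be redundant $k$-simplices, with $\tau$ of
height $i$. Write $\tau \succ \tau'$ if $\tau'$ is the $j$-th face of
$c(\tau)$ for some $j \ne i+1$. There are three cases.
\begin{itemize}
\item If $j = 0$ or $j = k+1$, then $w(\tau')$ is a proper subword of
$w(\tau)$.
\item If $1 \le j \le i$, then $w(\tau')$ is a proper descendant of
$w(\tau)$.
\item If $i+2 \le j \le k$, then either $w(\tau')$ is a proper
descendant of $w(\tau)$, or $w(\tau') = w(\tau)$ and $\tau'$ has height
at least $i+1$.
\end{itemize}
There is no infinite sequence of words in which each term is a proper
subword or a proper descendant of the previous one. Indeed, such a
sequence would involve infinitely many rewriting steps, and restoring
the deleted letters would give an infinite sequence of steps starting
from the first word. Since heights are at most $k$, it follows that
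there is no infinite sequence $\tau_1 \succ \tau_2 \succ \cdots$.

Modulo $\Ess_k \oplus \Col_k$, we have
\begin{equation} \label{triang}
\partial c(\tau) \equiv \pm \tau +
(\text{a combination of simplices } \tau' \prec \tau).
\end{equation}
By induction along $\succ$, the map
$\Col_{k+1} \to B_k/(\Ess_k \oplus \Col_k)$ induced by $\partial$ is
surjective. It is also injective. To see this, take a non-zero
combination of simplices $c(\tau)$. Among the $\tau$ that occur, choose
one which is maximal for the partial order generated by $\succ$.
By (\ref{triang}), this $\tau$ has a non-zero coefficient in the image.
\end{proof}

\begin{lemma} \label{lma_theta}
There is an augmentation-preserving $\Z G$-chain map
$\Theta: B_* \to B_*$ with the following properties for every
$m \ge 1$:

{\rm (i)} $\Theta(B_m)$ is a finitely generated $\Z G$-module.

{\rm (ii)} $\Theta(B_m)$ lies in the span of the simplices of length at
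most $s(Lm)$.
\end{lemma}
\begin{proof}
Using Lemma~\ref{lma_split}, define a $\Z G$-linear map
$h: B_k \to B_{k+1}$ by
\[
h|_{\Ess_k \oplus \Col_k} = 0, \qquad
h(\partial x) = x \quad (x \in \Col_{k+1}).
\]
Put $\Theta = 1 - \partial h - h \partial$. This is a chain map, and it
is the identity on $B_0 = \Ess_0$. It vanishes on $\Col_*$, and hence
on $\partial \Col_*$. So $\Theta(B_m) = \Theta(\Ess_m)$, which
proves (i).

Let $\mathcal W$ be the set of subwords of descendants of words of
length at most $Lm$. It is closed under taking subwords and
descendants, and its elements have length at most $s(Lm)$. The
simplices whose words lie in $\mathcal W$ therefore span a subcomplex
$B^{\mathcal W}_*$. If a redundant simplex $\tau$ lies in
$B^{\mathcal W}_*$, then so do $c(\tau)$ and its faces. Applying $h$ to
(\ref{triang}) and using induction along $\succ$, we see that $h$
preserves $B^{\mathcal W}_*$. An essential $m$-simplex $\sigma$ lies in
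$B^{\mathcal W}_*$. Hence so does
$\Theta(\sigma) = \sigma - h\partial\sigma$, which proves (ii).
\end{proof}

Let $N, m \ge 1$ be integers. We say that a group $\Gamma$ has
{\it property $P(N,m)$} if a free $\Z\Gamma$-resolution of $\Z$ has a
chain endomorphism $f$ which induces multiplication by $N$ on
$H_0 = \Z$ and vanishes in degree $m$. Composing with comparison maps
shows that this does not depend on the resolution. We may always
redefine $f$ to be zero in all degrees $\ge m$.

\begin{proposition} \label{prop_rat}
Let $G$ be presented by a finite complete rewriting system, and let
$m \ge 1$ satisfy (\ref{crit}). Then $\cd_\Q G < m$, and $G$ has
property $P(N,m)$ for some $N \ge 1$. Moreover, $G$ is of type
$\mathrm{FP}_\infty$.
\end{proposition}
\begin{proof}
Put $\ell = s(Lm) \ge m$, and let $\Phi$ be given by
Proposition~\ref{prop_short}. By Lemma~\ref{lma_theta}~(ii), the chain
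map $\Phi\Theta: B_* \to B_* \otimes \Q$ vanishes in degree $m$. Its
$\Q$-linear extension is an augmentation-preserving endomorphism of the
free resolution $B_* \otimes \Q$, so it is homotopic to the identity.
Therefore $H^m(G; M) = 0$ for every $\Q G$-module $M$, and
$\cd_\Q G < m$.

By Lemma~\ref{lma_theta}~(i), there is $N \ge 1$ such that
$N \Phi\Theta$ has integer coefficients in all degrees less than $m$.
Extending by zero gives property $P(N,m)$.

The last assertion is the Anick-Groves-Squier theorem. Indeed, by
Lemma~\ref{lma_split} the subcomplex $\Col_* \oplus \partial\Col_*$ is
acyclic, and the quotient of $B_*$ by it is a free resolution of finite
rank in each degree.
\end{proof}

\section{\bf Integral coefficients} \label{sect_int}

\subsection{\bf Symmetric powers} \label{subsect_sym}

For a set $S$, let $\Z[S]$ be the free abelian group on $S$, and let
$\varepsilon: \Z[S] \to \Z$ be the sum of the coefficients.
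Let $\SP^N S$ be the quotient of $S^N$ by the symmetric group. We
identify it with the set of monomials of degree $N$ in commuting
variables indexed by $S$. Define a non-additive map
\[
\lambda^N: \Z[S] \to \Z[\SP^N S]
\]
by sending $\sum_x n_x \, x$ to the coefficient of $T^N$ in the formal
power series $\prod_x (1 + Tx)^{n_x}$. It is natural with respect to
all maps of sets. Setting every variable equal to $1$ gives
\begin{equation} \label{binom}
\varepsilon \big ( \lambda^N(y) \big ) = \binom{\varepsilon(y)}{N}.
\end{equation}
For a simplicial set $X$, we apply these constructions in each degree.
By naturality, $\lambda^N: \Z[X] \to \Z[\SP^N X]$ is a map of
simplicial sets, and it is equivariant for any group acting on $X$.

We say that a group $\Gamma$ has {\it property $b(n)$} if every
$\Z\Gamma$-module which is projective over all finite subgroups of
$\Gamma$ has projective dimension at most $n$. We use the following
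theorem of L\"uck \cite[Theorem~1.10]{Luc}, which builds on \cite{KM}.
Suppose that the chains of finite subgroups of $\Gamma$ have bounded
length. Suppose also that there is an $n$ such that $N_\Gamma(H)/H$ has
property $b(n)$ for every finite subgroup $H$. Then
$\underline{E}\Gamma$ has a finite dimensional model.

\subsection{\bf The integral dimension} \label{subsect_int}

In this subsection, $G$ is any group with property $P(N,m)$.
We fix a chain map $f: B_* \to B_*$ which induces multiplication by $N$
on $H_0$ and vanishes in all degrees $\ge m$.

\begin{lemma} \label{lma_order}
The order of every finite subgroup $H$ of $G$ divides $N$.
\end{lemma}
\begin{proof}
The complex $B_*$ is a free $\Z H$-resolution of $\Z$, and $f$ is
homotopic to multiplication by $N$. So $N$ annihilates $H^m(H; M)$ for
every $\Z H$-module $M$. By dimension shifting in Tate cohomology
\cite[Chapter~VI]{Br1}, there is an $M$ with
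$H^m(H; M) \cong \widehat H^0(H; \Z) = \Z/|H|$.
\end{proof}

\begin{lemma} \label{lma_b}
The group $G$ has property $b(n)$ for $n = N(m-1)$.
\end{lemma}
\begin{proof}
Let $X$ be the $(m-1)$-skeleton of the simplicial set $EG$. Then $f$
maps $B_*$ to the normalized chain complex of $X$. By the Dold-Kan
correspondence, it defines an equivariant map of simplicial abelian
groups
\[
\tilde f: \Z[EG] \to \Z[X].
\]
The face maps preserve $\varepsilon$, and
$\varepsilon(\tilde f(\sigma)) = N$ when $\sigma$ is a vertex. So
$\varepsilon(\tilde f(\sigma)) = N$ for every simplex $\sigma$ of $EG$.

The assignment $\sigma \mapsto \lambda^N(\tilde f(\sigma))$ is an
equivariant map of simplicial sets $EG \to \Z[\SP^N X]$.
By (\ref{binom}), its values have coefficient sum $\binom{N}{N} = 1$.
Extend it linearly and pass to normalized chains. We obtain an
augmentation-preserving $\Z G$-chain map
\[
\alpha: B_* \to C_*,
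\]
where $C_*$ is the normalized chain complex of $\SP^N X$.

The simplicial set $X^N$ has no non-degenerate simplices in dimensions
above $n$, and neither does its quotient $\SP^N X$. So $C_k = 0$ for
$k > n$. The group $G$ acts freely on the simplices of $X$. The
stabilizer of a simplex of $\SP^N X$ preserves a non-empty finite set
of simplices of $X$, so it is finite. Thus each $C_k$ is a direct sum
of modules $\Z[G/H]$ with $H$ finite.

Let $M$ be projective over all finite subgroups. In particular, $M$ is
free over $\Z$. With the diagonal action, $B_* \otimes M$ is a
projective resolution of $M$. The complex $C_* \otimes M$ is augmented
over $M$, and it consists of projective modules because
$\Z[G/H] \otimes M \cong \Z G \otimes_{\Z H} M$. Hence there is a chain
map $\gamma: C_* \otimes M \to B_* \otimes M$ over the identity of $M$.
The composite $\gamma \circ (\alpha \otimes 1)$ is homotopic to the
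identity and vanishes in degree $n+1$. Therefore
$\mathrm{Ext}^{n+1}_{\Z G}(M, -) = 0$.
\end{proof}

\begin{lemma} \label{lma_weyl}
For every finite subgroup $H$ of $G$, the group $W = N_G(H)/H$ has
property $P(N^{m+1}, m)$.
\end{lemma}
\begin{proof}
Let $\overline B_*$ be the complex of $H$-coinvariants of $B_*$. It is
a complex of free $\Z W$-modules, with homology $H_*(H; \Z)$. So its
reduced homology is annihilated by $|H|$, and hence by $N$ in view of
Lemma~\ref{lma_order}.

Let $P_*$ be a free $\Z W$-resolution of $\Z$. We claim that for each
$j \ge 0$ there is a chain map $P_{\le j} \to \overline B_*$ which
multiplies the augmentation by $N^j$. This is clear for $j = 0$. Given
such a map for $j$, multiply it by $N$. The image of the boundary of a
basis element of $P_{j+1}$ is then $N$ times a reduced cycle, so it is
a boundary. Thus the map extends to degree $j+1$, proving the claim.

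Take $j = m$. Compose the resulting map with the endomorphism of
$\overline B_*$ induced by $f$, and then with an
augmentation-preserving chain map $\overline B_* \to P_*$. The
composite multiplies the augmentation by $N^{m+1}$ and vanishes in
degree $m$. Extend it by zero.
\end{proof}

\begin{proposition} \label{prop_int}
Let $G$ have property $P(N,m)$. Then the order of every finite subgroup
of $G$ divides $N$, and $\underline{E}G$ has a finite dimensional
model. If $G$ is torsion-free, then $\cd_\Z G \le N(m-1)$. If $G$ is
torsion-free and of type $\mathrm{FP}_\infty$, then it is of type
$\mathrm{FP}$.
\end{proposition}
\begin{proof}
The first assertion is Lemma~\ref{lma_order}. It shows that chains of
finite subgroups have length at most $\log_2 N$. By
Lemma~\ref{lma_weyl} and Lemma~\ref{lma_b}, every group $N_G(H)/H$ with
$H$ finite has property $b\big (N^{m+1}(m-1) \big )$. So L\"uck's
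theorem applies. If $G$ is torsion-free, apply Lemma~\ref{lma_b} to the
trivial module $\Z$. Finally, a group of type $\mathrm{FP}_\infty$ and
of finite cohomological dimension is of type $\mathrm{FP}$
\cite[Chapter~VIII]{Br1}.
\end{proof}

\end{document}
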